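\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\Section}[1]{\section{#1}\setcounter{equation}{0}}
\newcommand{\QED}{\hspace*{\fill}$\blacksquare$}

\title{A short proof of the bit-conservation principle for bandlimited fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kumar, Ishwar, and Ramchandran proved that $N$ dithered $b$-bit sensors per
Nyquist interval determine a bounded bandlimited field with maximum error
$O(2^{-(b+\log_2N)})$, at a cost of $b+\log_2N$ bits per interval. Their proof
rests on an interpolation theorem for irregular samples and, for stochastic
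fields, on the theory of the Zakai class. A proof that needs neither is given
here. A steep ramp dither holds every level crossing close to the Nyquist grid,
and a geometric series then converts the crossings into uniform samples. The
argument covers every sampling rate above the Nyquist rate, every precision and
density, and both deterministic and (almost surely) stationary stochastic
fields. It also improves the distortion in the associated finite-network
scaling law from $O((\log N)^2/N)$ to $O(1/N)$.
\end{abstract}

\Section{Introduction}

{\it Motivation:} A network that measures a bandlimited field can gain accuracy
from finer analog-to-digital converters (ADCs) or from more sensors. The
``conservation of bits'' principle of Kumar, Ishwar, and Ramchandran
\cite{KIR,IKR} says that the two are interchangeable. For any $1\le b<k$, a
dithered array of $2^{k-b+1}$ $b$-bit sensors per Nyquist interval attains the
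error $O(2^{-k})$ of one $k$-bit sensor, and sends at most one more bit.

The proof in \cite{KIR}, which to my knowledge is the only one of the full
principle, has three layers. First, a dither forces a level crossing in each
Nyquist interval. Second, since the crossing may fall almost anywhere in the
interval, the field is recovered by a theorem of Cvetkovi\'c and Daubechies
\cite{CD,CDL}. That theorem constructs uniformly summable interpolation kernels
for every separated bounded perturbation of the grid, and it carries most of the
difficulty. Third, stochastic fields are reached through results of Zakai
\cite{Zakai} and of Cambanis and Masry \cite{CM}, together with a slope bound and
a lifting lemma for the Zakai class. This paper removes the second and third
layers.

{\it Contributions:} (i) {\it Bit-conservation principle:}
Theorem~\ref{thm:main} establishes the principle with the sensor positions,
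ADCs, and bit counts of \cite{KIR}. The decoder is explicit. The proof uses one
Fourier series, the mean value theorem, and one geometric series.

(ii) {\it Stochastic fields:} The same Fourier series shows that almost every
sample path obeys the ordinary oversampling formula. Nothing else about the
paths is needed, apart from their amplitude bound.

(iii) {\it Information scaling law:} On a bounded region, data from
$\Theta(\log N)$ intervals give distortion $O(1/N)$ at every sampling rate
$\lambda>1$. The bound in \cite{KIR} is $O((\log N)^2/N)$, for $\lambda>\pi/2$.

{\it Key ideas:} Making the dither steeper by a constant factor costs a constant
factor in the error and no bits. In return, every crossing stays within a small
fixed distance of a grid point. This jitter cannot be neglected as
$k\to\infty$, but it can be undone: the jittered samples are obtained from the
uniform ones by an operator $I+J$ with $\|J\|\le1/2$.

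The ingredients have a history. Reading amplitudes from dithered crossings is due
to \cite{CD}, and the multilevel version to \cite{IKR,KIR}. Selva \cite{Selva}
uses the amplitude of a sinusoid to keep crossings near a grid.
Mart\'inez-Nuevo, Lai, and Oppenheim \cite{MLO} add a ramp to make a signal
monotone, and observe that a steep ramp makes its crossings nearly uniform.
Treating jitter as a small operator goes back to Paley and Wiener \cite{PW}; see
also \cite{AAK}. Gontier and Vetterli \cite{GV} invert crossing data by a
geometric series in $L^2$. Kumar and Prabhakaran \cite{KP} use a strong random
dither to obtain a sup-norm contraction in a noisy model. The contribution here
is to show that these elementary devices suffice for the whole principle.

{\it Caveats:} The principle asserts that a suitable dither exists, and the one
chosen here is a sawtooth with a larger slope than \cite{KIR} requires. The
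dithers of \cite{KIR} are covered by a short supplement,
Proposition~\ref{prop:any}, which is not used in the proof of the principle. As in
the formal development of \cite{KIR}, sensing is noiseless and there is one
spatial dimension and one time snapshot.

{\it Organization:} Section~\ref{sec:model} fixes the models.
Section~\ref{sec:nyq} treats uniform and slightly jittered samples, and
Section~\ref{sec:bcp} derives the principle. Section~\ref{sec:net} treats finite
networks, and Section~\ref{sec:end} concludes. Two proofs are placed in
appendices.

{\it Notation:} The supremum norm of a function or sequence, and the
corresponding operator norm, are written $\|\cdot\|$. A sampling rate $\lambda>1$
is fixed throughout, and $x_l:=l/\lambda$ for $l\in\mathbb Z$. The intervals
$[x_l,x_{l+1})$ are called Nyquist intervals.

\Section{Field Models and Distortion}\label{sec:model}

\subsection{Field models}

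After rescaling, the amplitude limit is $1$ and the bandwidth is $\pi$.

\subsubsection{Deterministic case}
A deterministic field is a real function with $\|f\|\le1$ of the form
\[
f(t)=\int_{[-\pi,\pi]}e^{i\omega t}\,\mu(d\omega),
\]
where $\mu$ is a finite complex measure. This includes the continuous
square-integrable bandlimited fields of \cite{KIR}, whose Fourier transforms are
integrable. No bound below depends on $\mu$.

\subsubsection{Stochastic case}
A stochastic field is a real wide-sense stationary process with $|X(t)|\le1$ and
\[
\mathbb E[X(s+t)X(s)]=\int_{[-\pi,\pi]}e^{i\omega t}\,S(d\omega),
\]
where $S$ is a finite positive measure. By Bochner's theorem this includes the
processes of \cite{KIR}. As there, the continuous version of the process is
used.\footnote{This loses nothing. Appendix~\ref{ap:formula} shows that
$\sum_lX(x_l)\phi(t-x_l)$ is a continuous version of any such $X$. Two versions
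agree almost surely at all of the countably many sensors.}

\subsection{Distortion criterion}

The distortion of a reconstruction $\widehat f$ is $D:=\|f-\widehat f\|$. For
stochastic fields it will be bounded almost surely by a constant. The same bound
then holds for all local averages and moments of the error, which are the other
criteria in \cite{KIR}.

\Section{Nyquist Sampling with Small Jitter}\label{sec:nyq}

\subsection{Uniform samples}

Put $\delta:=\pi(\lambda-1)/3$ and $\sigma:=\pi+2\delta<\pi\lambda$. Choose a
smooth, real, even function $\Phi$ that equals $1$ on
$[-\pi-\delta,\pi+\delta]$ and vanishes outside $[-\sigma,\sigma]$, and let
\[
\phi(t):=\frac1{2\pi\lambda}\int\Phi(\omega)e^{i\omega t}\,d\omega .
\]
This is a real Schwartz function. Hence there is a constant $K\ge\lambda$,
depending only on $\lambda$, that bounds both $\sum_l|\phi(t-x_l)|$ and
$\sum_l|\phi'(t-x_l)|$ for all $t$. For a bounded sequence $c$ set
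$(Uc)(t):=\sum_lc_l\,\phi(t-x_l)$. Then
\begin{equation}\label{eq:U}
\|Uc\|\le K\|c\|,\qquad \|(Uc)'\|\le K\|c\|.
\end{equation}
Let $V$ be the vector space of bounded functions $g$ that satisfy the oversampling
formula
\begin{equation}\label{eq:V}
g(t)=\sum_lg(x_l)\,\phi(t-x_l)\qquad\text{for all }t\in\mathbb R .
\end{equation}
By \eqref{eq:U}, every $g\in V$ has $\|g'\|\le K\|g\|$. The next lemma is
classical, and its short proof is given in Appendix~\ref{ap:formula}.

\begin{lemma}[One formula for both models]\label{lem:formula}
Every deterministic field, and almost every path of a stochastic field, belongs to
$V$. So do its products with $e^{i\nu t}$, for all $|\nu|\le\delta$
simultaneously.
\end{lemma}

The second sentence is needed only for the scaling law.

\subsection{Jittered samples}

Let $(t_l)$ be any points with $|t_l-x_l|\le1/(2K)$. Define an operator on
bounded sequences by
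\[
(Jc)_l:=(Uc)(t_l)-(Uc)(x_l).
\]
By \eqref{eq:U} and the mean value inequality, $\|J\|\le1/2$. Therefore
\begin{equation}\label{eq:T}
T:=U(I+J)^{-1}=U\sum_{n\ge0}(-J)^n
\end{equation}
is well defined, depends only on the points $t_l$, and has $\|T\|\le2K$.

Now let $g\in V$ and $c:=(g(x_l))_l$. Then $Uc=g$, so $(Jc)_l=g(t_l)-c_l$. Thus
$(I+J)c$ is the sequence $(g(t_l))_l$, and $T$ maps this sequence to $g$. By
linearity, for every bounded sequence $v$,
\begin{equation}\label{eq:stable}
\|g-Tv\|\le2K\sup_l|g(t_l)-v_l| .
\end{equation}

\Section{Ramp Dithering and the Bit-Conservation Principle}\label{sec:bcp}

Fix integers $b,N\ge1$, and put
\[
q:=2^{1-b},\qquad \tau:=\frac{q}{\lambda N}.
\]
A $b$-bit ADC has the $2^b-1$ thresholds $-1+q,\,-1+2q,\,\dots,\,1-q$. Its
reading is the number of thresholds strictly below its input. In the $l$th Nyquist
interval, sensor $m$ is placed at $x_l+m\tau$, for $0\le m<N$. It applies its ADC
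to $f+d$, where the dither is the ramp
\[
d(x_l+s):=5Ks-q,\qquad 0\le s<q/\lambda .
\]
The message of the interval is the pair $(y_l,m_l)$ defined as follows.
\begin{itemize}
\item $y_l$ is the least threshold that is not below the input of sensor $0$. It
exists because that input is at most $1-q$, and it is determined by the reading of
sensor $0$.
\item $m_l$ is the index of the last sensor whose reading equals that of
sensor $0$.
\end{itemize}
There are at most $(2^b-1)N$ possible messages. The decoder computes
\[
t_l:=x_l+m_l\tau,\qquad v_l:=y_l-d(t_l),\qquad \widehat f:=Tv,
\]
where $T$ is the operator \eqref{eq:T} for these points $t_l$.

\subsection{Deterministic case}

Let $f\in V$ be real with $\|f\|\le1$. Fix $l$, and for $s\ge0$ put
$F(s):=f(x_l+s)+5Ks-q$. The input of sensor $m$ is $F(m\tau)$. Since
$|f'|\le K$,
\[
4K\le F'\le6K .
\]
Also $0\le y_l-F(0)\le2q$, because $F(0)\ge-1-q$, the lowest threshold is $-1+q$,
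and the thresholds are $q$ apart. So $F(z)=y_l$ for a unique $z\ge0$, and
\[
z\le\frac{2q}{4K}=\frac q{2K}<\frac q\lambda=N\tau .
\]
Since $F$ is increasing, sensor $m$ has the same reading as sensor $0$ exactly when
$m\tau\le z$. Hence $m_l=\lfloor z/\tau\rfloor$. As $q\le1$ and
$v_l-f(t_l)=F(z)-F(m_l\tau)$, we obtain
\begin{equation}\label{eq:two}
0\le t_l-x_l\le\frac1{2K},\qquad |f(t_l)-v_l|\le6K\tau .
\end{equation}
The first inequality shows that $T$ is defined. The second, inserted in
\eqref{eq:stable}, gives $\|f-\widehat f\|\le12K^2\tau$. By
Lemma~\ref{lem:formula}, this applies to every deterministic field.

\subsection{Stochastic case}

By Lemma~\ref{lem:formula}, almost every path of $X$ is a real member of $V$ with
norm at most $1$. The preceding argument applies to each such path, so
$\|X-\widehat X\|\le12K^2\tau$ almost surely. The series \eqref{eq:T} shows that
$\widehat X$ is a measurable function of the messages. On the null event where the
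messages violate the first inequality in \eqref{eq:two}, set $\widehat X:=0$.

This completes the proof of the following statement.

\begin{theorem}[Conservation of bits]\label{thm:main}
Let $\lambda>1$. For all integers $b,N\ge1$, the scheme above uses $N$ $b$-bit
sensors per Nyquist interval, sends one of at most $(2^b-1)N$ messages per
interval, and achieves
\[
D\le12K^2\tau=\frac{24K^2}{\lambda}\,2^{-(b+\log_2N)}
\]
for every deterministic field, and almost surely for every stochastic field. The
constant $K$ depends only on $\lambda$.

In particular, let $1\le b<k$ and $N=2^{k-b+1}$. Then the sensor spacing is
$\tau=2^{-k}/\lambda$, each interval sends at most $k+1$ bits ($k$ bits if $b=1$),
and $D\le(12K^2/\lambda)\,2^{-k}$.
\end{theorem}

\subsection{Discussion}

\noindent{\bf Choice of parameters:} The last sentence of the theorem is the
configuration of \cite{KIR}. In terms of the rate $R$ in bits per unit length, it
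gives $D=O(2^{-R/\lambda})$. The choice $N=2^{k-b}$ gives $D=O(2^{-k})$ with $k$
bits for every $1\le b\le k$, including the single-sensor case $b=k$. Moreover,
\eqref{eq:two} was proved one interval at a time. Each interval may therefore have
its own precision $b_l$ and number of sensors $N_l$, and then
$D\le(24K^2/\lambda)/\min_l(2^{b_l}N_l)$.

\smallskip
\noindent{\bf Other dithers:} If the dither is prescribed, its crossings need not
lie near the grid. One can then decode by taking any field consistent with the
messages, as in Thao and Vetterli \cite{TV}. The following is proved in
Appendix~\ref{ap:any}.

\begin{proposition}[Arbitrary dither]\label{prop:any}
For each $l$, let $y_l$ be a level and let $I_l\subset[x_l,x_{l+1}]$ be an
interval of length $\tau$ on which a dither $d$ is $\Delta$-Lipschitz. Let
$f,\widehat f\in V$ be real, with norms at most $1$. Suppose that $f+d$ and
$\widehat f+d$ take the value $y_l$ at points $z_l\in I_l$ and
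$\widehat z_l\in I_l$ respectively, and that $z_{l+1}-z_l\ge\kappa>0$ for all
$l$. Then $\|f-\widehat f\|\le C(K+\Delta)\tau$, where $C$ depends only on
$\lambda$ and $\kappa$.
\end{proposition}

The messages in \cite{KIR} specify exactly such pairs $(y_l,I_l)$. For their
one-bit dithers, $|d(x_l)|=\gamma>1\ge|d(z_l)|$, so
$\kappa=2(\gamma-1)/\Delta$ works. For $b\ge2$ their sensors occupy the left half
of each interval, so $\kappa=1/(2\lambda)$ works.

\Section{Communication Costs and the Scaling Law}\label{sec:net}

\subsection{Forming the messages}

Each sensor passes to its right neighbor its own reading and a flag saying whether
a change of reading has already occurred. This takes $b+1$ bits per hop. The
first sensor to see a change, or the last sensor if none does, then knows
$(y_l,m_l)$. For $b=1$, the readings in an interval are a nonempty run of zeros
followed by a possibly empty run of ones. They take at most $N$ joint values, which
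is the property used for distributed source coding in \cite{KIR}.

\subsection{Reconstruction on a bounded region}

Suppose that the field is wanted on $|t|\le L/\lambda$, and that only the
intervals with $|l|\le L+L'$ report. We localize with the window of Helms and
Thomas \cite{HT}. Put
\[
r:=\lceil\ln(2^bN)\rceil,\qquad L':=\lceil e\lambda r/\delta\rceil,\qquad
w(s):=\left(\frac{\sin(\delta s/r)}{\delta s/r}\right)^{r}.
\]
Then $w(0)=1$, $|w|\le1$, and $|w(s)|\le e^{-r}\le6K\tau$ for
$|s|\ge L'/\lambda$. Also, $w(s)$ is the average of $e^{i\nu s}$ when $\nu$ is a
sum of $r$ independent uniform variables on $[-\delta/r,\delta/r]$.

Fix $t$ in the region and let $g(s):=f(s)w(s-t)$, so that $g(t)=f(t)$. Averaging
\eqref{eq:V} over $\nu$ and using Lemma~\ref{lem:formula} shows that $g\in V$. For
the intervals that do not report, set $t_l:=x_l$ and $v_l:=0$. Put
$u_l:=v_l\,w(t_l-t)$. Then
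\[
|g(t_l)-u_l|\le6K\tau\qquad\text{for every }l.
\]
For reporting intervals this follows from \eqref{eq:two}, and for the others from
the decay of $w$. By \eqref{eq:stable}, the estimate $\widehat f(t):=(Tu)(t)$ has
error at most $12K^2\tau$. So the bound of Theorem~\ref{thm:main} holds unchanged
on the region, for both field models.

For $b=1$ the network sends $R_{net}=(2L+2L'+1)\lceil\log_2N\rceil$ bits in all.
This yields the following law, for fixed $L$ and $N\to\infty$.

\smallskip
\noindent{\bf Scaling law:} For every $\lambda>1$, a network with $N$ one-bit
sensors in each of $\Theta(\log N)$ Nyquist intervals sends
$R_{net}=\Theta((\log N)^2)$ bits, or $\Theta((\log N)/N)$ per sensor on average.
It achieves
\[
D=O(1/N)=O\big(2^{-\beta\sqrt{R_{net}}}\big)
\]
on the region, for some $\beta=\beta(\lambda)>0$.

\begin{remark}
For deterministic fields and $\lambda>\pi/2$, the explicit exponent
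$\beta^2=\log_2(2\lambda/\pi)-o(1)$ is obtained in \cite{KIR} by Lagrange
interpolation. That decoder gives the same exponent with the present messages. For
$t\in[x_j,x_{j+1}]$, interpolate the values $v_l$ at the nodes $t_l$ with
$|l-j|\le n$. By \eqref{eq:two},
\[
\lambda|t-t_l|\le|l-j|+1,\qquad \lambda|t_l-t_{l'}|\ge|l-l'|-\tfrac12 .
\]
Since $\prod_{i=1}^m(i-\frac12)\ge m!/(4n)$ for $0\le m\le2n$, and
$(n+i)!\,(n-i)!\ge n!^2$, each Lagrange basis polynomial has modulus at most
$16n^2(n+1)^2$ at $t$. Bernstein's inequality $\|f^{(m)}\|\le\pi^m\|f\|$
\cite{Boas} bounds the interpolation remainder by
$(\pi/\lambda)^{2n+1}(n+1)!^2/(2n+1)!$. Thus
$D=O\big(n^5/N+n^2(\pi/(2\lambda))^{2n}\big)$. Taking
$L'=n=\lceil\log N/(2\log(2\lambda/\pi))\rceil$ gives the stated exponent.
\end{remark}

\Section{Concluding Remarks}\label{sec:end}

The bit-conservation principle reduces to the two inequalities in \eqref{eq:two}.
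The slope of the ramp keeps the samples near the grid, and the spacing of the
sensors makes them accurate. Ordinary oversampling does the rest, for
deterministic and stochastic fields alike. The constant $K$ has not been
optimized, and its best dependence on $\lambda$ as $\lambda\downarrow1$ is not
addressed here.

\appendices
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\Section{Proof of Lemma~\ref{lem:formula}}\label{ap:formula}

Fix $t$. On $[-\pi\lambda,\pi\lambda]$ the function $\Phi(\omega)e^{i\omega t}$ is
smooth and vanishes near the endpoints. Its Fourier coefficients in the basis
$e^{i\omega x_l}$ are $\phi(t-x_l)$. Hence
\[
\rho_n(\omega):=e^{i\omega t}-\sum_{|l|\le n}e^{i\omega x_l}\phi(t-x_l)
\longrightarrow0\qquad\text{uniformly for }|\omega|\le\pi+\delta .
\]
Let $|\nu|\le\delta$. For $g(s)=e^{i\nu s}f(s)$,
\[
g(t)-\sum_{|l|\le n}g(x_l)\phi(t-x_l)=\int\rho_n(\omega+\nu)\,\mu(d\omega)
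\longrightarrow0 .
\]
For $G(s)=e^{i\nu s}X(s)$, expanding the square gives, as in \cite{Bala},
\[
\mathbb E\Big|G(t)-\sum_{|l|\le n}G(x_l)\phi(t-x_l)\Big|^2
=\int|\rho_n(\omega+\nu)|^2\,S(d\omega)\longrightarrow0 .
\]
The series converges on every path because $|G|\le1$, so its sum is $G(t)$ almost
surely. With probability one this holds for all rational pairs $(t,\nu)$. Both
sides are continuous in $(t,\nu)$, so it then holds for all pairs. \QED

\Section{Proof of Proposition~\ref{prop:any}}\label{ap:any}

Put $g:=f-\widehat f\in V$ and $\epsilon:=(K+\Delta)\tau$. Then
\[
|g(z_l)|=\big|(\widehat f+d)(\widehat z_l)-(\widehat f+d)(z_l)\big|\le\epsilon .
\]
It remains to show that $\|g\|\le C\epsilon$. This is a sampling inequality of
Duffin and Schaeffer \cite{DS} and Beurling \cite{Beurling}. We prove it by a
quantitative form of the classical zero-counting argument.

Two integrations by parts show that
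$(1+|z|^2)|\phi(z)|=O(e^{\sigma|\operatorname{Im}z|})$ for complex $z$. So
\eqref{eq:V} extends $g$ to an entire function with
$|g(z)|\le K'\|g\|e^{\sigma|\operatorname{Im}z|}$, where $K'\ge1$ depends only on
$\lambda$.

Fix $t\in[x_j,x_{j+1}]$ and an integer $n\ge1$. The $2n$ nodes $z_{j\pm i}$,
$1\le i\le n$, satisfy $|z_{j\pm i}-t|\le(i+1)/\lambda$. Let $p$ be the polynomial
of degree less than $2n$ that agrees with $g$ at these nodes. By Lagrange's
formula, on the disc $|z-t|\le n/\lambda$,
\[
|p(z)|\le A\epsilon,\qquad A:=2n\left(\frac{2n+1}{\lambda\kappa}\right)^{2n-1}.
\]
Apply Jensen's formula to $g-p$ on this disc, unless $g(t)=p(t)$, in which case
the next bound is trivial. The mean of $|\operatorname{Im}z|$ on the boundary is
$2n/(\pi\lambda)$. Each node contributes a factor of at most $(i+1)/n$. Omitting
other zeros, or including nodes outside the disc, only increases the bound. Hence
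\[
|g(t)-p(t)|\le\eta_n\,(K'\|g\|+A\epsilon),\qquad
\eta_n:=e^{2\sigma n/(\pi\lambda)}\left(\frac{(n+1)!}{n^n}\right)^2 .
\]
Since $\sigma<\pi\lambda$, Stirling's formula gives $\eta_n\to0$. Choose $n$,
depending only on $\lambda$, with $\eta_n\le1/(2K')$. Then
$|g(t)|\le\frac12\|g\|+\frac32A\epsilon$ for every $t$, and so
$\|g\|\le3A\epsilon$. \QED

\begin{thebibliography}{99}

\bibitem{KIR} A. Kumar, P. Ishwar, and K. Ramchandran, ``High-resolution
distributed sampling of bandlimited fields with low-precision sensors,''
arXiv:0707.1063, 2007; {\it IEEE Trans. Inf. Theory}, vol.~57, 2011.

\bibitem{IKR} P. Ishwar, A. Kumar, and K. Ramchandran, ``Distributed sampling for
dense sensor networks: A `bit-conservation principle','' in {\it Proc. IPSN},
LNCS 2634, Springer, 2003.

\bibitem{CD} Z. Cvetkovi\'c and I. Daubechies, ``Single-bit oversampled A/D
conversion with exponential accuracy in the bit-rate,'' in {\it Proc. Data
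Compression Conf.}, 2000.

\bibitem{CDL} Z. Cvetkovi\'c, I. Daubechies, and B. F. Logan, ``Single-bit
oversampled A/D conversion with exponential accuracy in the bit rate,'' {\it IEEE
Trans. Inf. Theory}, vol.~53, 2007.

\bibitem{Zakai} M. Zakai, ``Band-limited functions and the sampling theorem,''
{\it Information and Control}, vol.~8, 1965.

\bibitem{CM} S. Cambanis and E. Masry, ``Zakai's class of bandlimited functions
and processes: Its characterization and properties,'' {\it SIAM J. Appl. Math.},
vol.~30, 1976.

\bibitem{Selva} J. Selva, ``Efficient sampling of band-limited signals from sine
wave crossings,'' arXiv:1009.6053; {\it IEEE Trans. Signal Process.}, 2012.

\bibitem{MLO} P. Mart\'inez-Nuevo, H.-Y. Lai, and A. V. Oppenheim, ``Delta-ramp
encoder for amplitude sampling and its interpretation as time encoding,''
arXiv:1802.04672; {\it IEEE Trans. Signal Process.}, 2019.

\bibitem{PW} R. E. A. C. Paley and N. Wiener, {\it Fourier Transforms in the
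Complex Domain}. Amer. Math. Soc., 1934.

\bibitem{AAK} E. Acosta-Reyes, A. Aldroubi, and I. Krishtal, ``On stability of
sampling-reconstruction models,'' arXiv:0705.4309, 2007.

\bibitem{GV} D. Gontier and M. Vetterli, ``Sampling based on timing: Time encoding
machines on shift-invariant subspaces,'' arXiv:1108.3149; {\it Appl. Comput.
Harmon. Anal.}, 2014.

\bibitem{KP} A. Kumar and V. M. Prabhakaran, ``Estimation of bandlimited signals
in additive Gaussian noise: A `precision indifference' principle,''
arXiv:1211.6598, 2012.

\bibitem{TV} N. T. Thao and M. Vetterli, ``Deterministic analysis of oversampled
A/D conversion and decoding improvement based on consistent estimates,'' {\it IEEE
Trans. Signal Process.}, vol.~42, 1994.

\bibitem{HT} H. D. Helms and J. B. Thomas, ``Truncation error of sampling-theorem
expansions,'' {\it Proc. IRE}, vol.~50, 1962.

\bibitem{Boas} R. P. Boas, {\it Entire Functions}. Academic Press, 1954.

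\bibitem{Bala} A. V. Balakrishnan, ``A note on the sampling principle for
continuous signals,'' {\it IRE Trans. Inf. Theory}, vol.~3, 1957.

\bibitem{DS} R. J. Duffin and A. C. Schaeffer, ``Power series with bounded
coefficients,'' {\it Amer. J. Math.}, vol.~67, 1945.

\bibitem{Beurling} A. Beurling, ``Balayage of Fourier--Stieltjes transforms,'' in
{\it The Collected Works of Arne Beurling}, vol.~2. Birkh\"auser, 1989.

\end{thebibliography}
\end{document}
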